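\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\ka{\kappa}
\def\lbd{\lambda}
\def\om{\omega}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\ii{{\rm i}}
\def\rl{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\esp{{\mathbb E}}
\def\Z{{\bf Z}}
\def\U{{\bf U}}
\def\G{{\bf G}}
\def\cT{{\mathcal T}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Some concavity properties of stable measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Convex measure; Convex ordering; Mellin transform; Mittag-Leffler distribution; P\'olya frequency function; Stable distribution; Stable subordinator}

\subjclass[2020]{60E07; 60E15; 60B11; 52A40}

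\begin{abstract}
We settle a conjecture of Bobkov and Madiman on the concavity, in Borell's sense, of stable measures. Both parts of the conjecture are false, because symmetric stable laws with index close to two are not convex. The predicted threshold phenomenon is however shown to hold for indices at most $3/2$, and the threshold for convexity in infinite dimension is exactly $2/3$. Positive stable laws are also considered. The proofs rely on the moments of the stable subordinator and on a count of sign changes for its density.
\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\mu$ on $\rl^n$, or on a separable Hilbert space, is called $\ka$-concave for some $\ka\in[-\infty,0]$ if
$$\mu(tA+(1-t)B)\;\ge\;\left(t\mu(A)^\ka+(1-t)\mu(B)^\ka\right)^{1/\ka}$$
for all compact sets $A,B$ of positive measure and all $t\in(0,1)$. The right-hand side is a geometric mean for $\ka=0$ and a minimum for $\ka=-\infty$. The condition gets weaker as $\ka$ decreases, and the measures of the largest class $\ka=-\infty$ are called convex. These classes were introduced by Borell \cite{B74,B75}, and they extend a large part of the geometry of log-concave measures to distributions with heavy tails. The two basic examples are the Gaussian law, which is $0$-concave, and the Cauchy law, which is $(-1)$-concave. Both belong to the family of spherically symmetric stable laws $\mu_{\a,n}$ defined by
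$$\int_{\rl^n}e^{\ii\langle\xi,x\rangle}\,\mu_{\a,n}(dx)\;=\;e^{-|\xi|^\a},\qquad\a\in(0,2].$$
In their work on the entropy of convex measures, Bobkov and Madiman observed that for fixed $n$ and finite $\ka$, the law $\mu_{\a,n}$ ceases to be $\ka$-concave as $\a\to0$. They conjectured the following - see Conjecture IX.6 in \cite{BM}.
\begin{itemize}
\item[(I)] Every strictly stable probability measure on an infinite-dimensional separable Hilbert space is convex.
\item[(II)] For every $\ka\le0$ and $n\ge1$, there is a threshold $\a^*(\ka,n)\in(0,2]$ such that $\mu_{\a,n}$ is $\ka$-concave if and only if $\a\ge\a^*(\ka,n)$.
\end{itemize}
Much is known on the shape of one-dimensional stable densities. They are unimodal \cite{Y} and bell-shaped \cite{S15,K}, and log-concavity has been characterized for the logarithm of a positive stable variable \cite{S11} and for the Mittag-Leffler distribution \cite{FS}. These properties do not decide (I) or (II), which to the best of our knowledge have remained open. In this paper we disprove both statements and we establish a corrected version of each.

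In Section 2, we show that there exists $\a_0<2$ such that $\mu_{\a,n}$ is not convex, in any dimension, if $\a\le1/4$ or $\a_0\le\a<2$. For these indices, a stable measure can be convex only if it lives on a line - see Theorem \ref{Neg}. Hence (I) fails, and (II) fails for every $\ka\le-1$ and every $n$. We also obtain by convex ordering a necessary condition for $\ka$-concavity, which turns out to be sharp in high dimension.

In Section 3, we prove that the $\ka$-concavity of $\mu_{\a,n}$ is a monotone property of $\a\in(0,1]$. This is the main step towards the positive results. It is deduced from the fact that a linear combination of a positive stable density of index at most $1/2$, of its derivative in the scale and of its derivative in the index, changes sign at most twice.

In Section 4, we establish the threshold phenomenon on $(0,3/2]$ for every $\ka\le-1$ and every $n$. We show that $\a^*(-1,n)=1$ and that $\a^*(\ka,n)=2/3+O(n^{-1/2})$ for $\ka\le-2$ - see Theorem \ref{Thr}. Accordingly, an infinite-dimensional sub-Gaussian stable measure of index $\a\le3/2$ is convex if and only if $\a\ge2/3$ - see Theorem \ref{Inf}. We do not determine which laws are convex in the remaining range $3/2<\a<\a_0$.

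In Section 5, we turn to the positive stable laws of index $a\in(0,1)$. They have the best concavity allowed by their tail if and only if $a\ge1/2$, and for them the analogue of (II) holds on the whole range of indices.

Throughout, $\Z_a$ denotes the $a$-stable subordinator at time one, normalized by $\esp[e^{-\lbd\Z_a}]=e^{-\lbd^a}$, and $f_a$ denotes its density. For $\a=2a<2$, the measure $\mu_{\a,n}$ is the law of $\sqrt{2\Z_a}\,\G$ with $\G$ an independent standard Gaussian vector, so that its density is $p(|x|)$ with
\begin{equation}\label{Sub}
p\;=\;\cT f_a,\qquad\cT g(r)\;=\;\int_0^\infty(4\pi z)^{-n/2}e^{-r^2/4z}\,g(z)\,dz.
\end{equation}
For $\ka\in[-\infty,0)$ we always set
$$b\;=\;-1/\ka\;\ge\;0\qquad\mbox{and}\qquad N\;=\;n+b.$$
By Borell's characterization and since $p$ decreases, $\mu_{\a,n}$ is $\ka$-concave if and only if $p^{-1/N}$ is convex on $(0,\infty)$. This and the other known facts which we need are recalled in an Appendix.

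\section{Stable measures which are not convex}

Our first result is a necessary condition, which is read off from the moments of $\Z_a$.

\begin{lem}\label{Var}
If $\a<2$ and $\mu_{\a,n}$ is $\ka$-concave with $\ka<0$, then for every $y\in(0,n)$ one has
\begin{equation}\label{Nec}
\sum_{k\ge1}\left(\frac1{(y+k\a)^2}-\frac1{(y+2k)^2}\right)\;\le\;\sum_{k\ge0}\left(\frac1{(y+b+k)^2}+\frac1{(n-y+2k+1)^2}\right).
\end{equation}
\end{lem}

\begin{proof}
Set $x=n-y$. Let $X$ and $Y$ be positive random variables whose densities $g_X$ and $g_Y$ are proportional to $r^{x-1}p(r)$ and to $r^{x-1}(c+r)^{-N}$, where $c>0$ is chosen such that $\esp[\log X]=\esp[\log Y]$. The set $\{g_X>g_Y\}$ is the set where the convex function $p^{-1/N}$ lies below a certain affine function. Unless $g_X=g_Y$, it is hence an interval $(r_1,r_2)$, and $0<r_1<r_2<\infty$ because a single crossing would contradict the choice of $c$. Integrating the non-positive function $\log(r/r_1)\log(r/r_2)(g_X-g_Y)(r)$, we get
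$${\rm Var}(\log X)\;\le\;{\rm Var}(\log Y).$$
The two variances are the second logarithmic derivatives at $x$ of the Mellin transforms of $p$ and of $(c+r)^{-N}$. By (\ref{Sub}) and (\ref{Mom}) these transforms are, up to exponential factors,
$$\frac{\Ga(x/2)\,\Ga(1+(n-x)/\a)}{\Ga(1+(n-x)/2)}\qquad\mbox{and}\qquad\Ga(x)\Ga(N-x).$$
It remains to use $(\log\Ga)''(x)=\sum_{k\ge0}(x+k)^{-2}$.
\end{proof}

We can now disprove the conjecture.

\begin{theo}\label{Neg}
There exists $\a_0<2$ such that for every $\a\in(0,1/4]\cup[\a_0,2)$, the following holds.

{\em (a)} None of the measures $\mu_{\a,n}$, $n\ge1$, is convex.

{\em (b)} An $\a$-stable probability measure on a separable Hilbert space which is not concentrated on an affine line is not convex.
\end{theo}

\begin{proof}
Since convexity is preserved by affine maps, it is enough in (a) to consider $n=1$. The case (b) reduces to the same one. Indeed, the measure has a two-dimensional image which is not concentrated on a line. If $\Lambda$ is the spectral measure of this image, then the odd continuous function
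$$\xi\;\mapsto\;\int|\langle\xi,\theta\rangle|^\a\,{\rm sgn}\langle\xi,\theta\rangle\,\Lambda(d\theta)$$
vanishes somewhere on the unit circle. As $\a\neq1$, the projection in this direction is a non-degenerate affine image of $\mu_{\a,1}$.

Suppose then that $\mu_{\a,1}$ is convex. For $n=1$, $b=0$ and $y=1/2$, the inequality (\ref{Nec}) reads
$$\sum_{k\ge1}\frac1{(1/2+k\a)^2}\;\le\;\pi^2-4\;<\;6.$$
The left-hand side decreases in $\a$ and equals $16(\pi^2/6-5/4)>6$ at $\a=1/4$. Therefore $\a>1/4$.

We next let $\eps=1-a\to0$, with $a\ge1/2$. The $k$-th term in (\ref{Ser}) is bounded in absolute value by $\eps kz^{-1-ak}$, and the first one is at least $\eps z^{-1-a}/2$. This gives
\begin{equation}\label{Tail}
f_a(z)\;\le\;\frac{\eps z^{-1-a}}{(1-z^{-a})^2}\quad\mbox{for $z>1$,}\qquad f_a(z)\;\ge\;\frac{\eps z^{-1-a}}4\quad\mbox{for $z\ge100$.}
\end{equation}
Restricting the integral (\ref{Sub}) to $[r^2,2r^2]$, we find an absolute constant $c_0>0$ such that $p(r)\ge c_0\,\eps r^{-3}$ for $r\ge10$. Now fix $\delta\in(0,1/2)$ and split the same integral at $1+\delta$ and at $4$. The Gaussian kernel increases in $z$ on $(0,r^2/2)$, so that (\ref{Tail}) yields
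$$p(r)\;\le\;e^{-r^2/4(1+\delta)}\,+\,C_\delta\,\eps\,e^{-r^2/16}\,+\,C_0\,\eps\,r^{-3+2\eps},\qquad r\ge2,$$
where $C_0$ is absolute and $C_\delta$ depends only on $\delta$. Finally, since $\Z_a\to1$ in probability, restricting the integral to $[1-\delta,2]$ shows that $p(r)\ge e^{-r^2/4(1-\delta)}/6$ for all $r$ when $\eps$ is small.

Set $R=2\sqrt{\log(1/\eps)}$ and $V(t)=\eps R^{-3}/p(tR)$. As $\eps\to0$, the three bounds imply
$$V(2)\;\le\;8/c_0,\qquad\liminf V(1+\delta)\;\ge\;1/C_0\qquad\mbox{and}\qquad V(1-\delta)\;\to\;0.$$
If $\mu_{\a,1}$ is convex, then so is $V$, and $V(1+\delta)\le V(1-\delta)+2\delta V(2)$. With $\delta<c_0/(16C_0)$, this is impossible for all small enough $\eps$.
\end{proof}

\begin{rem}
(a) The theorem shows that (II) can hold for a pair $(\ka,n)$ only in the trivial way $\a^*(\ka,n)=2$, that is when no $\mu_{\a,n}$ other than the Gaussian is $\ka$-concave. The Cauchy law rules this out for every $\ka\le-1$.

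\medskip

(b) Without rotational symmetry, (I) fails for every $\a<2$ and for a simpler reason. Consider $\sum2^{-k}X_ke_k$, with $(e_k)$ orthonormal and $(X_k)$ independent with law $\mu_{\a,1}$. The density of $(X_1,X_2)$ has order $r^{-1-\a}$ at $(r,0)$ and at $(0,r)$, and order $r^{-2-2\a}$ at the midpoint, so that it is not even quasi-concave.
\end{rem}

\section{Monotonicity in the index}

We need a rule of signs for inverse Laplace transforms. Its proof adapts the factorization into a P\'olya frequency function and a Stieltjes function which was used for the bell-shape in \cite{S15,K}. The additional feature is that the transform may vanish and that its phase may decrease.

Let $P$ be holomorphic on $D=\CC\setminus(-\infty,0]$ and real on $(0,\infty)$. We assume that $P$ extends analytically from the upper half-plane across $(-\infty,0)$ with no zero there, that it has a limit $P(0)\neq0$ at zero, and that $P(\lbd)\sim C\lbd^\beta(\log\lbd)^\gamma$ at infinity in $D$, with $C\neq0$. Let $\theta(s)$ be the continuous argument of $P(-s+\ii0)/P(0)$ with $\theta(0)=0$. By the argument principle, the number of zeros of $P$ in $D$ is
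\begin{equation}\label{Arg}
q\;=\;\beta-\theta(\infty)/\pi.
\end{equation}
Given $a\in(0,1)$, we introduce the phase
$$\varphi(s)\;=\;s^a\sin(\pi a)-\theta(s).$$

\begin{lem}\label{Rule}
Suppose that $\varphi$ has a constant sign near zero, and set $\eps=1$ if this sign is negative and $\eps=0$ otherwise. Suppose that $\varphi$ crosses the set $\pi{\mathbb Z}$ downwards $j<\infty$ times on $(0,\infty)$. Then the function
$$g(z)\;=\;\frac1{2\ii\pi}\int_{\Re(\lbd)=1}P(\lbd)\,e^{\lbd z-\lbd^a}\,d\lbd$$
changes sign at most $q+\eps+2j$ times on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $t_1,\ldots,t_j$ be the downward crossing points and $s_1<s_2<\cdots$ the upward ones. Since $\theta$ is bounded, the number of $s_k$ below $s$ is $\pi^{-1}s^a\sin(\pi a)+O(1)$. Hence the product $\Pi(\lbd)=\prod_k(1+\lbd/s_k)$ converges, and its argument is $O(1+|\lbd|^a)$ on the upper half-plane. Let $Q_0$ be a real polynomial of degree $q$ having the same zeros as $P$ in $D$, such that $P/Q_0>0$ on $(0,\infty)$. Set
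$$Q(\lbd)\;=\;Q_0(\lbd)\,\lbd^\eps\prod_{k=1}^j(\lbd+t_k)\qquad\mbox{and}\qquad S(\lbd)\;=\;\frac{P(\lbd)e^{-\lbd^a}\,\Pi(\lbd)}{Q(\lbd)}\cdot$$
The function $S$ has no zero on $D$ and is positive on $(0,\infty)$. On the upper half-plane, its argument is harmonic and $O(1+|\lbd|^a)$. Outside a discrete set of $s>0$, the boundary value at $-s$ is
$$-\varphi(s)+\pi\left(\#\{s_k<s\}-\#\{t_k<s\}-\eps\right)\;=\;-\varphi(s)+\pi\lfloor\varphi(s)/\pi\rfloor\;\in\;[-\pi,0].$$
By the Phragm\'en-Lindel\"of principle, $\arg S\in[-\pi,0]$ on the upper half-plane, so that $S$ is a Stieltjes function. It is therefore a pointwise limit on $D$ of finite sums $\tilde S(\lbd)=\sum c_k/(\lbd+\sigma_k)$ with $c_k,\sigma_k>0$, and these sums are bounded on $\{\Re(\lbd)=1\}$ by their value at $1$. On this line, $1/\Pi$ decays faster than any power. Since the number of sign changes does not increase under pointwise limits, it is enough by dominated convergence to consider the inverse Laplace transform of $Q\tilde S/\Pi$.

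The function $1/\Pi$ is the Laplace transform of a smooth P\'olya frequency function $K$. With $d=\deg Q=q+\eps+j$, we have
$$Q(\lbd)\tilde S(\lbd)\;=\;Q_1(\lbd)+\sum_k\frac{c_kQ(-\sigma_k)}{\lbd+\sigma_k}$$
for a real polynomial $Q_1$ of degree less than $d$. The inverse transform is thus $Q_1(d/dz)K+K*E$, where $E(z)=\sum c_kQ(-\sigma_k)e^{-\sigma_kz}{\bf 1}_{\{z>0\}}$ changes sign at most $j$ times by Descartes' rule. Replacing derivatives by finite differences, we see that it is a pointwise limit of functions $K*\nu$, where the signed measure $\nu$ has at most $d$ atoms on $(-\infty,0]$ and the density $E$ on $(0,\infty)$. Such a measure changes sign at most $d+j$ times, and so does $K*\nu$ by the variation diminishing property.
\end{proof}

\begin{lem}\label{Two}
For every $a\in(0,1/2]$ and $c_1,c_2\in\rl$, the function
$$g\;=\;\partial_af_a+c_1(zf_a)'+c_2f_a$$
changes sign at most twice on $(0,\infty)$, and it is negative near infinity.
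\end{lem}

\begin{proof}
By (\ref{Ser}) we have $g(z)/f_a(z)=-\log z+O(1)$ at infinity, whence the second assertion. By (\ref{Bro}), $g$ is the inverse Laplace transform of
$$(c_2+ac_1\lbd^a-\lbd^a\log\lbd)\,e^{-\lbd^a}\;=\;-\frac\tau a\,(A+w\log w)\,e^{-\lbd^a},$$
where $\tau=e^{a^2c_1}$, $w=\lbd^a/\tau$ and $A=-ac_2/\tau$. We shall apply Lemma \ref{Rule} to $P=A+w\log w$, for which $\beta=a$. Set
$$\om=\pi a\in(0,\pi/2],\qquad\nu=\om\cot\om\in[0,1)\qquad\mbox{and}\qquad A_0=\frac{\om e^{-\nu}}{\sin\om}\cdot$$
By approximation we may suppose $A\notin\{0,A_0\}$. We parametrize the upper side of the cut by $w=te^{\ii\om}$, we write $l=\log t$, and we let primes denote derivatives in $t$. Then
$$P\;=\;A+te^{\ii\om}(l+\ii\om),\qquad P'\;=\;e^{\ii\om}(l+1+\ii\om),\qquad\Im(P)\;=\;t(l+\nu)\sin\om.$$
Thus $P$ starts from $A$, moves through the lower half-plane, crosses the real axis once at $A-A_0$, and goes to infinity in the direction $e^{\ii\om}$. This determines $\theta(\infty)$. Moreover $\varphi=\tau t\sin\om-\theta$ and $\theta'=J/|P|^2$, with
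$$J\;=\;\Im(P'\bar P)\;=\;A(l+1+\nu)\sin\om-\om t.$$
Hence $\varphi'$ has the sign of $W=\tau|P|^2\sin\om-J$. There are three cases.

\medskip

{\em The case $A<0$.} Here $\theta(\infty)=\om-\pi$, and $q=1$ by (\ref{Arg}). The function $J$ decreases from $+\infty$ to $-\infty$. As long as it is positive we have $l+1+\nu<0$, so that the real and imaginary parts of $P'$ are both negative. On this interval, $|P|$ increases and $0<\theta<\pi/2$. It follows that $W$ changes sign once, and that $\varphi$ first decreases to a minimum larger than $-\pi/2$ and then increases. We obtain $\eps=1$ and $j=0$.

\medskip

{\em The case $0<A<A_0$.} Here $\theta(\infty)=\om-2\pi$ and $q=2$. The inequality $l+1+\nu\le te^\nu$ gives $J\le\om t(A/A_0-1)<0$. Hence $\varphi$ increases and $\eps=j=0$.

\medskip

{\em The case $A>A_0$.} Here $\theta(\infty)=\om$ and $q=0$, and $\eps=0$ because $\theta<0$ near zero. Using $At^{-1}\cos\om\ge\nu e^{-\nu-l}\ge\nu(1-\nu-l)$, we find
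$$\tfrac12(|P|^2)''\;=\;At^{-1}\cos\om+l^2+3l+1+\om^2\;\ge\;l^2+(3-\nu)l+1+\om^2+\nu-\nu^2.$$
The discriminant of the right-hand side is $5(1-\nu)^2-4\om^2$. It is negative, since the convexity of $\om\mapsto1-\om\cot\om$ implies $1-\nu\le2\om/\pi$. As $J$ is concave, $W$ is convex and the set $\{\varphi'<0\}$ is an interval, possibly empty. On this interval $J>0$, so that $\arg P'-\theta$ stays in an open interval of length $\pi$. Since $\arg P'$ decreases, $\theta$ increases there by less than $\pi$, and $\varphi$ decreases by less than $\pi$. We obtain $j\le1$.

\medskip

In all cases $q+\eps+2j\le2$, as required.
\end{proof}

\begin{prop}\label{Mono}
Let $0<\a<\a'\le1$ and $\ka<0$. If $\mu_{\a,n}$ is $\ka$-concave, then so is $\mu_{\a',n}$.
\end{prop}

\begin{proof}
Introduce the local exponent $m(s)=-\frac d{ds}\log p(e^s)$, which is smooth in $(\a,s)$. Differentiating twice shows that $p^{-1/N}$ is convex if and only if
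\begin{equation}\label{Log}
m'\;\ge\;m(1-m/N)\qquad\mbox{on $\rl$.}
\end{equation}
The function $\cT g$ is a Laplace transform in the variable $r^2$. By Laguerre's rule, if $g\not\equiv0$ then the number of its zeros on $(0,\infty)$, counted with multiplicity, is at most the number of sign changes of $g$. Besides, an integration by parts gives
$$\cT[(zf_a)']\;=\;\tfrac12(np+rp')\;=\;\tfrac12(n-m)\,p.$$
Since $a\le1/2$, the function $zf_a'/f_a$ is non-increasing by \cite{S11}, so that $(zf_a)'+cf_a$ changes sign at most once for every $c$. Consequently $m$ takes no value with multiplicity two, and $m'$ never vanishes. We also have $m>0$, $m(-\infty)=0$ and $p(r)\sim Cr^{-n-\a}$ at infinity. Hence $m$ is an increasing diffeomorphism from $\rl$ onto $(0,n+\a)$, and we can write
$$m'\;=\;\Phi_\a(m)$$
for a positive function $\Phi$ which is smooth in both variables.

We claim that $\partial_\a\Phi_\a>0$. Fix $s_0\in\rl$, set $c=-\partial_\a m(s_0)/m'(s_0)$, and choose $c'$ such that
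$$h(s)\;=\;\partial_\a\log p(e^s)-c\,m(s)+c'$$
vanishes at $s_0$. Then $h'(s_0)=0$ too. On the other hand, $2ph=\cT g$ for some $g$ as in Lemma \ref{Two}. Therefore $s_0$ is the only zero of $h$, and it has multiplicity two. Since $g$ is negative near infinity, so is $\cT g$, and we deduce
$$0\;>\;h''(s_0)\;=\;-\partial_\a m'(s_0)+\frac{m''(s_0)}{m'(s_0)}\,\partial_\a m(s_0)\;=\;-(\partial_\a\Phi_\a)(m(s_0)),$$
which is the claim.

Suppose now that (\ref{Log}) holds for $\a$. Then $N\le n+\a$, since otherwise $m$ would be unbounded. For $x\in(0,N)$ the claim gives $\Phi_{\a'}(x)\ge\Phi_\a(x)\ge x(1-x/N)$, and for $x\ge N$ the last quantity is non-positive. Hence (\ref{Log}) holds for $\a'$.
\end{proof}

\section{The threshold in finite and infinite dimension}

In this section we first look for concavity properties which do not depend on the dimension. They are governed by the random variable $\U_\a=\Z_a^{-1/2}$.

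\begin{lem}\label{Free}
Let $b>0$. If the density of $\U_\a$ is $u^{b-1}h(u)$ with $h$ log-concave on $(0,\infty)$, then $\mu_{\a,n}$ is $(-1/b)$-concave for every $n\ge1$.
\end{lem}

\begin{proof}
By log-concavity and integrability, $h$ is bounded and decays exponentially. Extend it by zero, and set $F_\delta(t,x)=h(t+\delta)e^{-x^2/4}$ for $\delta>0$. By (\ref{Sub}) and dominated convergence,
$$p(r)\;=\;(4\pi)^{-n/2}\,\lim_{\delta\to0}\int_0^\infty u^{N-1}F_\delta(u,ur)\,du.$$
The function $F_\delta$ is log-concave, integrable on $\rl^2$ and positive at the origin. By Ball's theorem, the power $-1/N$ of the integral is convex in $r$, and this passes to the limit.
\end{proof}

\begin{prop}\label{Suf}
For every $n\ge1$, the measure $\mu_{\a,n}$ is $(-2)$-concave if $\a\in[2/3,1]$ and $(-1)$-concave if $\a\in[1,3/2]$.
\end{prop}

\begin{proof}
For the first assertion, it suffices by Proposition \ref{Mono} to consider $\a=2/3$. By (\ref{Mom}) and the multiplication formula, $\esp[\U_{2/3}^s]$ equals $\Ga(s/2+1/3)\Ga(s/2+2/3)$ up to an exponential factor. After a change of scale, the density of $\U_{2/3}$ is hence proportional to the Macdonald function $K_{1/3}$. The classical formula
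$$\sqrt u\,K_{1/3}(u)\;=\;\frac{\sqrt{\pi/2}}{\Ga(5/6)}\;e^{-u}\int_0^\infty e^{-t}\,t^{-1/6}\left(\frac{2u}{2u+t}\right)^{1/6}dt$$
shows that $\sqrt uK_{1/3}(u)$ is log-concave, because the integrand is concave in $u$. Lemma \ref{Free} applies with $b=1/2$.

Let now $\a\in[1,3/2]$. We will apply Lemma \ref{Free} with $b=1$. The density of $\U_\a$ is $h(u)=\a u^{\a-1}M_a(u^\a)$, where $M_a$ is the density of the Mittag-Leffler variable $\Z_a^{-a}$. Set $\eta(x)=xM_a'(x)/M_a(x)$. Since $a\le3/4$, the function $M_a$ is log-concave by \cite{FS}, which means $x\eta'\le\eta$. With $x=u^\a$, we get
$$u^2(\log h)''(u)\;=\;\a^2x\eta'(x)-\a\eta(x)-(\a-1)\;\le\;(\a-1)(\a\eta(x)-1),$$
and it remains to prove $\eta\le2/3$. The relation $f_a(z)=az^{-1-a}M_a(z^{-a})$ gives
$$a\left(2/3-\eta(z^{-a})\right)f_a(z)\;=\;(zf_a)'(z)+\tfrac53\,af_a(z),$$
a function whose Laplace transform is $\frac53ae^{-\Psi(\lbd)}$ with $\Psi(\lbd)=\lbd^a-\log(1+3\lbd^a/5)$. As in \cite{S12}, it is thus enough to show that $\Psi$ is a Bernstein function. Since $\Psi(0)=0$ and $\Psi(\lbd)=O(|\lbd|^a)$, this follows from the Phragm\'en-Lindel\"of principle as soon as
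$$\Im\,\Psi(-s+\ii0)\;=\;\rho-\arg\left(5/3+\rho\cot(\pi a)+\ii\rho\right)\;\ge\;0$$
for all $\rho=s^a\sin(\pi a)>0$. This inequality is clear for $\rho\ge\pi$. Since $\cot(\pi a)\ge-1$, for $\rho<\pi$ it is a consequence of
$$F(\rho)\;=\;\rho+\rho\cot\rho\;\le\;5/3.$$
To check the latter, note that $F''\le-2/3$ on $(0,\pi)$ by (\ref{Cot}), so that $F\le F(\rho_0)+\frac34F'(\rho_0)^2$ for every $\rho_0\in(0,\pi)$. From $\tan(6/5)=2.5721516\ldots$ we find $F(6/5)<1.66654$ and $0<F'(6/5)<0.008$, whence $F<1.66659<5/3$.
\end{proof}

The following is the corrected version of (II).

\begin{theo}\label{Thr}
For every $n\ge1$ and $\ka\in[-\infty,-1]$, there exists $\a^*(\ka,n)\in(1/4,1]$ such that for $\a\in(0,3/2]$,
$$\mu_{\a,n}\mbox{ is $\ka$-concave}\quad\Longleftrightarrow\quad\a\;\ge\;\a^*(\ka,n).$$
One has $\a^*(-1,n)=1$ and, for every $\ka\le-2$ and $n\ge4$,
$$\frac{2\sqrt n}{3\sqrt n+5}\;\le\;\a^*(\ka,n)\;\le\;\frac23\cdot$$
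\end{theo}

\begin{proof}
The set of those $\a\in(0,3/2]$ for which $p^{-1/N}$ is convex is relatively closed, by the continuity of $p$ in $\a$. It contains $[1,3/2]$ by Proposition \ref{Suf} and it avoids $(0,1/4]$ by Theorem \ref{Neg}. By Proposition \ref{Mono}, it is an interval. A convex increasing function grows at least linearly, so that $p(r)\sim Cr^{-n-\a}$ forces $b\le\a$. This gives $\a^*(-1,n)=1$. The upper bound for $\ka\le-2$ is in Proposition \ref{Suf}. For the lower bound, comparing the sums in (\ref{Nec}) with integrals and using the convexity of $t\mapsto t^{-2}$, we obtain
$$\frac1{\a y}-\frac1{2y^2}-\frac1{2y}\;\le\;\frac1y+\frac1{y^2}+\frac1{2(n-y)}\cdot$$
The choice $y=\sqrt n\ge2$ leads to $1/\a\le3/2+5/(2\sqrt n)$.
\end{proof}

In infinite dimension, the counterparts of $\mu_{\a,n}$ are the sub-Gaussian stable measures. These are the laws of $\sqrt{2\Z_a}\,\G$, where $\G$ is an independent centered Gaussian vector. We get the following corrected version of (I).

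\begin{theo}\label{Inf}
Let $\a\in(0,3/2]$ and let $\mu$ be a sub-Gaussian $\a$-stable measure with infinite-dimensional support on a separable Hilbert space. Then
$$\mu\mbox{ is convex}\quad\Longleftrightarrow\quad\mu\mbox{ is $(-2)$-concave}\quad\Longleftrightarrow\quad\a\ge2/3,$$
and $\mu$ is $(-1)$-concave if and only if $\a\ge1$. For $\a=2/3$, it is not $\ka$-concave for any $\ka>-2$.
\end{theo}

\begin{proof}
Every finite-dimensional image of $\mu$ is a linear image of some $\mu_{\a,n}$, and every $\mu_{\a,n}$ is such an image of $\mu$. Hence $\mu$ is $\ka$-concave if and only if all the $\mu_{\a,n}$ are, and the equivalences follow from Theorem \ref{Thr}. For the last assertion we may suppose $\ka<0$. Letting $n\to\infty$ and then $y\to\infty$ in (\ref{Nec}), we find
$$\left(\frac1\a-\frac12\right)\frac1y\;\le\;\frac1y+\left(\frac12-b\right)\frac1{y^2}+O(y^{-3}),$$
which for $\a=2/3$ implies $b\le1/2$.
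\end{proof}

\begin{rem}
There is thus a discontinuity at $\a=2/3$ in infinite dimension, where the measure passes from being $(-2)$-concave to not being convex at all. The tail condition $b\le\a$ alone would allow $\ka=-3/2$ at this point.
\end{rem}

It is natural to expect a second threshold between $3/2$ and $2$. The proof of Lemma \ref{Two} uses $\cos\om\ge0$, and we have not been able to prove the following.

\begin{conj}
For every $n\ge1$, the set of those $\a\in(0,2)$ for which $\mu_{\a,n}$ is convex is an interval.
\end{conj}

\section{Some complements on positive stable laws}

The law of $\Z_a$ is $\ka$-concave if and only if $f_a^{-1/(1+b)}$ is convex on $(0,\infty)$. As above, the tail imposes $b\le a$, that is $\ka\le-1/a$. Our next result characterizes the case of equality.

\begin{theo}\label{Pos}
The law of $\Z_a$ is $(-1/a)$-concave if and only if $a\ge1/2$.
\end{theo}

\begin{proof}
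Set $V=f_a^{-1/(1+a)}$. By (\ref{Ser}), there is an expansion at infinity
\begin{equation}\label{ExpV}
V(z)\;=\;C_1z+C_2\cos(\pi a)\,z^{1-a}+O(z^{1-2a})
\end{equation}
with $C_1,C_2>0$, which can be differentiated. If $a<1/2$, then $V''<0$ near infinity. This proves the only if part.

For the if part, we may suppose $a>1/2$ by continuity. For $x\neq0$, the function
$$(1+a)f_a+(z-x)f_a'\;=\;(1+a)\,V^{-2-a}\left(V-zV'+xV'\right)$$
has Laplace transform $aP(\lbd)e^{-\lbd^a}$ with $P(\lbd)=1+\lbd^a-x\lbd/a$. In the notation of Lemma \ref{Rule} we have $\beta=1$ and $\theta\in(0,\pi)$, so that $q\le1$. In terms of $\rho=s^a\sin(\pi a)$ and $\delta=1/a-1\in(0,1)$, one has $\varphi=\rho-\theta$ and
$$\cot\theta\;=\;1/\rho+\cot(\pi a)+c\rho^\delta$$
for some real $c$. At a point where $\varphi\in\pi{\mathbb Z}$ we have $\cot\theta=\cot\rho$, and eliminating $c$ gives
$$\frac{\rho^2}{\sin^2\rho}\,\frac{d\varphi}{d\rho}\;=\;(1-\delta)\left(\frac{\rho^2}{\sin^2\rho}-1\right)+\delta\left(\frac{\rho^2}{\sin^2\rho}+\rho\cot\rho-2\right)-\delta\rho\cot(\pi a).$$
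The three terms are positive. For the second one, this follows from $\rho^2-\rho/2-2>0$ if $\rho\ge2$, and from (\ref{Cot}) if $\rho<2$, the bracket being then $\sum(2k-2)\gamma_k\rho^{2k}$. All crossings are therefore upwards. In particular $\varphi$ has a constant sign near zero, and Lemma \ref{Rule} shows that $V-zV'+xV'$ changes sign at most twice.

Let $\vartheta(z)$ be the polar angle of the vector $(V-zV',V')$. The scalar product of this vector with $(1,z)$ is $V>0$, so that we can take $\vartheta$ continuous with values in $(-\pi/2,\pi)$. A computation shows that $\vartheta'$ has the sign of $VV''$. By (\ref{ExpV}), $\vartheta\to\pi$ at infinity. Since $V(0+)=\infty$, the ratio $V'/V$ is not bounded below near zero, whence $\liminf_{z\to0}\vartheta=-\pi/2$. If $\vartheta$ were not non-decreasing, it would cross each level $\vartheta_0$ of some open interval at least three times. For $x=-\cot\vartheta_0$ this would give three sign changes, a contradiction. Hence $V''\ge0$.
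\end{proof}

In contrast to Theorem \ref{Neg}, the threshold phenomenon holds here without restriction on the index.

\begin{coro}
For every $\ka\in[-\infty,-1)$, there exists $a^*(\ka)\in(0,1)$ such that the law of $\Z_a$ is $\ka$-concave if and only if $a\ge a^*(\ka)$. For $\ka\in[-2,-1)$ one has $a^*(\ka)=-1/\ka$.
\end{coro}

\begin{proof}
The case $\ka\in[-2,-1)$ follows from Theorem \ref{Pos} and the tail condition. If $\ka<-2$, the set of admissible indices is relatively closed and contains $[1/2,1)$. It is bounded away from zero, because the argument of Lemma \ref{Var} applied to $f_a$ with $N=1$ and $x=1/2$ gives $\sum_{k\ge1}((1/2+ka)^{-2}-(1/2+k)^{-2})\le\pi^2$.

It remains to prove monotonicity on $(0,1/2]$. Set $m(s)=-\frac d{ds}\log f_a(e^s)$. By \cite{S11} and analyticity, $m$ increases strictly from $-\infty$ to $1+a$, so that $m'=\Phi_a(m)$ with $\Phi$ continuous, non-negative, and smooth where it is positive. At a point $s_0$ where $m'>0$, define $h$ as in the proof of Proposition \ref{Mono}, with $(f_a,a)$ in place of $(p,\a)$. If $h''(s_0)>0$, then $h-\delta$ changes sign twice near $s_0$ for small $\delta>0$, and once more on the right since $h$ is negative near infinity. This contradicts Lemma \ref{Two}. Hence $\partial_a\Phi_a\ge0$ wherever $\Phi_a>0$, so that $\Phi_a$ is non-decreasing in $a$. The conclusion follows from (\ref{Log}) with $N=1+b$, as in Proposition \ref{Mono}.
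\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We collect here the known results used in the paper.

\medskip

{\em Convex measures.} A probability measure on $\rl^n$ whose density $g$ is positive and continuous on an open convex set, and zero elsewhere, is $\ka$-concave for $\ka\in[-\infty,0)$ if and only if $g^{-1/(n-1/\ka)}$ is convex on this set \cite{B75}. The property is preserved by continuous affine maps, and a probability measure on a separable Hilbert space is $\ka$-concave if and only if all its finite-dimensional continuous linear images are \cite{B74}. Ball's theorem states that if $F$ is log-concave and integrable on $\rl^d$ with $F(0)>0$, then for every $N\ge1$ the function
$$x\;\mapsto\;\left(\int_0^\infty u^{N-1}F(ux)\,du\right)^{-1/N}$$
is convex - see \cite{Ball}, and Section 2.5 in \cite{BGVV} for functions which are not even.

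\medskip

{\em Positive stable laws.} The following formul\ae\ can be found in \cite{Z}:
\begin{align}
\esp[\Z_a^{-s}]&\;=\;\frac{\Ga(1+s/a)}{\Ga(1+s)},\qquad s>-a,\label{Mom}\\
f_a(z)&\;=\;\frac1{2\ii\pi}\int_{\Re(\lbd)=1}e^{\lbd z-\lbd^a}\,d\lbd\label{Bro}\\
&\;=\;\frac1\pi\sum_{k\ge1}\frac{\Ga(1+ak)}{k!}\,\sin(\pi k(1-a))\,z^{-1-ak}.\label{Ser}
\end{align}
The last two can be differentiated in $a$ and in $z$. Using the first near zero and the second near infinity justifies the differentiations under the integral (\ref{Sub}), as well as the estimate $p(r)\sim Cr^{-n-\a}$. The function $s\mapsto f_a(e^s)$ is log-concave if and only if $a\le1/2$ - see \cite{S11}. The density $M_a$ of $\Z_a^{-a}$ is log-concave if and only if $a\le0.771667\ldots$ - see \cite{FS}.

\medskip

{\em Sign changes.} The rules of Descartes and Laguerre bound the number of zeros, counted with multiplicity, of a non-trivial exponential sum or Laplace transform by the number of sign changes of its coefficients or of its integrand - see Part V, Chapter 1 in \cite{PS}. If $s_k>0$ and $\sum1/s_k<\infty$, then $\prod(1+\lbd/s_k)^{-1}$ is the Laplace transform of a P\'olya frequency function, and convolution with such a function does not increase the number of sign changes \cite{Kar}.

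\medskip

{\em Stieltjes and Bernstein functions.} Let $S$ be holomorphic on $\CC\setminus(-\infty,0]$ and non-negative on $(0,\infty)$. If $\Im(S)\le0$ on the upper half-plane, then $S$ is a Stieltjes function, that is $S(\lbd)=c+\int_{[0,\infty)}(\lbd+\sigma)^{-1}\nu(d\sigma)$ with $c\ge0$ and $\nu\ge0$. If $\Im(S)\ge0$ there, then $S$ is a Bernstein function and $e^{-S}$ is completely monotone - see Chapters 3, 6 and 7 in \cite{SSV}. Finally, we used the expansion
\begin{equation}\label{Cot}
\rho\cot\rho\;=\;1-\sum_{k\ge1}\gamma_k\rho^{2k},\qquad|\rho|<\pi,
\end{equation}
where $\gamma_k=2\zeta(2k)/\pi^{2k}>0$ and $\gamma_1=1/3$.

\end{document}
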